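# An exact non-abelian $D=11$ supermembrane of arbitrary genus and its stability threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct a $U(M)$ extension of the light-cone supermembrane with central charges on $M_9\times T^2$, for a base surface of any genus $g\ge1$. The earlier extension was restricted to genus one and was a formal series in a parameter $h$. Ours is defined at finite real $h$. The local and the $2g$ global constraints are first class, the 32 supercharges close, and the central charge is exactly $M$ times that of one membrane. For the version of the theory built on the winding lattice, we also determine when string-like spikes occur. Each sector carries two integers. If they have a common factor, flat directions start at the BPS energy. If they are coprime, which a twist achieves for every $M$ and $g$, the transverse size stays bounded below a threshold that we compute in closed form, and is unbounded at the threshold. The proof rests on a gauge-covariant Nash inequality on the noncommutative torus. All results concern the classical theory.

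## 1 Introduction

Two problems have accompanied the wrapped supermembrane since it was first studied. One is to deform its area-preserving diffeomorphisms into a non-abelian gauge symmetry without losing the winding. The other is to control the string-like spikes that make the spectrum of the unwrapped matrix model continuous [3, 4].

De Wit, Peeters and Plefka found that the usual matrix approximation does not extend to the harmonic maps carrying the winding, and argued that spikes survive compactification [5]. For a toroidal membrane with nonzero central charge, an $SU(N)$ truncation with discrete spectrum was later obtained [6]. Its most recent analysis proves large $N$ convergence of the semiclassical spectrum, again in genus one [7]. García del Moral and Restuccia [1, 2] extended the genus-one theory to $U(M)$ with a Fedosov star product, which is a formal power series. They left the flat directions of the star-product theory undetermined.

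In this paper we obtain two results.

* **Theorem 1** gives the $U(M)$ theory for every genus, with no expansion in $h$. Its small $h$ limit reproduces the bracket of [1].
* **Theorem 2** gives the exact energy at which spikes appear. It shows that the untwisted theory with $M\ge2$ has flat directions at the BPS energy, and that a coprime twist removes them.

Several ingredients are known. In genus one our model is super Yang–Mills on the noncommutative torus [8], whose relation to wrapped toroidal membranes is discussed in [9]. The new part of Theorem 1 is therefore $g\geq 2$. We use Berezin–Toeplitz quantization [10], with estimates in the spirit of [11, 12], and magnetic translations on a covering surface as in [13].

The critical points of Yang–Mills theory on the noncommutative torus were classified in [14, 15], and our threshold is one of the critical values. That classification does not bound the size of configurations away from critical points. For rational noncommutativity such a bound can be deduced from Uhlenbeck's compactness theorem [16]. The Sobolev inequalities on noncommutative tori that we know, such as [17], concern fixed derivations. We prove one that is uniform in the connection and holds for every real value of the noncommutativity. To our knowledge this inequality and Theorem 2 are new.

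## 2 The supermembrane with central charges

Let $\Sigma$ be a closed oriented surface of genus $g\ge1$, with area form $\omega=\sqrt W\,d\sigma^1\wedge d\sigma^2$, total area $\mathrm{Vol}$, and bracket $\{u,v\}=du\wedge dv/\omega$. By Moser's theorem, $\omega$ is the area form of a metric of constant curvature $-K$, where $K=4\pi(g-1)/\mathrm{Vol}$.

The transverse coordinates $X^i$ split into $X^r$, $r=1,2$, on $T^2$, and noncompact $X^m$, $m=3,\dots,9$. We impose the central charge condition
$$I=\int_\Sigma dX^1\wedge dX^2>0 .$$
The periods of $(dX^1,dX^2)$ then generate a rank-two lattice, the *winding lattice*. Choose a harmonic basis $d\widehat X^1,\dots,d\widehat X^{2g}$ of $H^1(\Sigma,\mathbb Z)$ whose first two members are dual to a basis of this lattice. Then
$$X^r=\sum_{s=1,2}L^r_s\widehat X^s+A^r,\qquad n=\int_\Sigma d\widehat X^1\wedge d\widehat X^2\ge1,\qquad \det L=I/n ,$$
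with $A^r$ single valued. Thus $n$ is the degree relative to the winding lattice, and $n=1$ when $g=1$.

### 2.1 Constraints and supersymmetry algebra

The light-cone theory uses only the following structure.

**(A)** There is a real Lie algebra $\widehat{\mathfrak g}$ with bracket $\{\,,\}_*$, and an ideal $\mathfrak g$ containing all brackets and a central element $1$. The ideal carries a positive inner product $\langle\,,\rangle$ for which every $\{\xi,\cdot\}_*$, $\xi\in\widehat{\mathfrak g}$, is antisymmetric.

For the membrane, $\mathfrak g=C^\infty(\Sigma)$, $\langle u,v\rangle=\int uv\,\omega$, and $\widehat{\mathfrak g}$ is obtained by adjoining the $\widehat X^s$.

In general, $X^r$ is a fixed element of $\widehat{\mathfrak g}$ plus a field in $\mathfrak g$. The $X^m$, the momenta $P_i$ and the 16 real fermions $\psi_\alpha$ take values in $\mathfrak g$. In orthonormal components the canonical brackets are $\{X,P\}_P=1$ and $\{\psi,\psi\}_P=-i$. With real symmetric $SO(9)$ matrices $\Gamma^i$ and $F^{ij}=\{X^i,X^j\}_*$, set
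$$
\begin{aligned}
H&=\tfrac12\langle P_i,P_i\rangle+V-\tfrac i2\langle\psi,\Gamma^i\{X^i,\psi\}_*\rangle,\qquad V=\tfrac14\langle F^{ij},F^{ij}\rangle,\\
\phi(\xi)&=\langle\{\xi,X^i\}_*,P_i\rangle+\tfrac i2\langle\psi,\{\xi,\psi\}_*\rangle,\qquad \xi\in\widehat{\mathfrak g},\\
Q&=\langle P_i,\Gamma^i\psi\rangle+\tfrac12\langle F^{ij},\Gamma^{ij}\psi\rangle,\qquad S=\langle1,\psi\rangle .
\end{aligned}\tag{1}
$$
For the membrane, $\phi(\xi)=0$ is the local constraint when $\xi\in\mathfrak g$, and gives the $2g$ global constraints when $\xi=\widehat X^s$.

The following computation is standard [3, 5, 18]. We repeat it to show that it needs nothing beyond (A).

**Proposition 1.** *Under (A), $\{\phi(\xi),\phi(\eta)\}_P=\phi(\{\xi,\eta\}_*)$, and every $\phi(\xi)$ commutes with $H,Q,S$. Moreover, as matrices in the spinor indices,*
$$
\begin{aligned}
i\{Q,Q\}_P&=2H+2\Gamma^i\phi(X^i),\\
i\{Q,S\}_P&=\Gamma^i\langle1,P_i\rangle+\Gamma^{12}\mathcal Z,\\
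i\{S,S\}_P&=\langle1,1\rangle ,
\end{aligned}\tag{2}
$$
*where $\mathcal Z=\langle1,F^{12}\rangle$ is independent of the fields. The 32 charges $Q,S$ are conserved on the constraint surface.*

*Proof.* The function $\phi(\xi)$ generates $\{\xi,\cdot\}_*$ on all fields. This derivation preserves the inner product, which gives the first assertions. The last two lines of (2) follow directly from the fermion bracket. Since $\langle1,\{\xi,x\}_*\rangle=0$ for $x\in\mathfrak g$, the quantity $\mathcal Z$ is constant and $S$ is conserved.

The bosonic part of $i\{Q,Q\}_P$ is
$$\langle P_i,P_i\rangle+2V+2\Gamma^i\langle F^{ik},P_k\rangle-\tfrac14\Gamma^{ijkl}\langle F^{ij},F^{kl}\rangle .$$
Among four distinct indices one, say $l$, is noncompact, so $X^l\in\mathfrak g$. Then $\langle F^{ij},F^{kl}\rangle=-\langle\{X^k,F^{ij}\}_*,X^l\rangle$, and the last term vanishes by the Jacobi identity.

The fermionic part is $i(\Gamma^{ij}Y^i\Gamma^j-\Gamma^jY^i\Gamma^{ij})$, where $Y^i_{\alpha\beta}=\langle\psi_\alpha,\{X^i,\psi_\beta\}_*\rangle$ is symmetric. Every symmetric matrix $Y$ satisfies
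$$\sum_j(\Gamma^{ij}Y\Gamma^j-\Gamma^jY\Gamma^{ij})=\Gamma^i\operatorname{tr}Y-\operatorname{tr}(\Gamma^iY),$$
as one checks on the basis $1,\Gamma^k,\Gamma^{klmn}$. Adding the two parts gives the first line of (2). Finally, the identity $\{Q_\alpha,\{Q_\alpha,Q_\alpha\}_P\}_P=0$ (no sum) shows that $\{Q_\alpha,H\}_P$ is a constraint. ∎

## 3 A $U(M)$ extension for arbitrary genus

A finite matrix algebra cannot realize (A) with $\mathcal Z\neq0$, because the trace of a commutator vanishes. We therefore quantize a covering surface on which the winding maps are single valued.

### 3.1 The non-abelian hamiltonian

Let $\widetilde\Sigma\to\Sigma$ be the cover with deck group $\mathbb Z^l$ on which $\widehat X^s(\gamma\sigma)=\widehat X^s(\sigma)+\gamma^s$ for $s\le l$. We use two choices, which coincide for $g=1$:

* the *complete model*, $l=2g$, which retains all global constraints;
* the *reduced model*, $l=2$, which is built on the winding lattice and retains two of them.

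Let $E_0\to\Sigma$ be a hermitian bundle of rank $M$ and degree $\mu$, with a connection $\nabla_0$ of constant central curvature. The trivial bundle gives the $u(M)$-valued fields of [1], and $\mu$ allows a 't Hooft twist. Fix any real $h>0$ such that
$$\nu=\frac{\mathrm{Vol}}{2\pi h}>2g-2,\qquad\text{and put}\qquad\theta=\frac{\nu-\mu/M}{n}.$$

The forms $\omega/\mathrm{Vol}$ and $d\widehat X^1\wedge d\widehat X^2/n$ both have integral one. Hence $n\omega/\mathrm{Vol}=d\widehat X^1\wedge d\widehat X^2+db$ for a one-form $b$ on $\Sigma$. On the pull-back $E$ of $E_0$ to $\widetilde\Sigma$, the connection
$$\nabla=\nabla_0-2\pi i\theta\,(\widehat X^1d\widehat X^2+b)$$
has curvature $-i\omega/h$. Here the central charge condition replaces the usual integrality condition on $\nu$. The connection commutes with the magnetic translations
$$(U_\gamma \varphi)(\sigma)=e^{2\pi i\theta\gamma^1\widehat X^2(\sigma)}\varphi(\gamma^{-1}\sigma),$$
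which satisfy $U_\gamma\widehat X^sU_\gamma^*=\widehat X^s-\gamma^s$.

Let $\Pi$ be the projection onto the square-integrable holomorphic sections of $E$. Let $\chi_\gamma$ be the characteristic functions of the translates of a fundamental domain, and put $\xi^s=\sum_\gamma\gamma^s\chi_\gamma$.

Denote by $\mathcal B$ the $*$-algebra of bounded operators that commute with all $U_\gamma$ and whose iterated commutators with the $\xi^s$ are bounded. Equivalently, the blocks $\chi_0x\chi_\gamma$ decay faster than any power of $|\gamma|$. This algebra is closed under holomorphic functional calculus. We define
$$\mathcal A=\Pi\mathcal B\Pi,\qquad\tau(x)=\operatorname{Tr}(\chi_0x\chi_0),\qquad N=\tau(\Pi).$$
Here $\tau$ is the usual faithful trace per unit cell, and the real number $N$ plays the role of the matrix size.

A *symbol* $u$ is a smooth section of $\operatorname{End}E_0$ plus a constant combination of the $\widehat X^s$, $s\le l$. Put
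$$T_u=\Pi u\Pi,\qquad \operatorname{Op}(u)=T_{u-\frac h4\nabla^2u},\qquad Z_s=\operatorname{Op}(\widehat X^s).$$
Products of unbounded operators are taken on the rapidly decreasing vectors.

**Theorem 1.** *Let $g\ge1$, $M\ge1$, $\mu\in\mathbb Z$ and $\nu>2g-2$. The following hold in both models.*

*(i) Let $\mathfrak g$ be the self-adjoint part of $\mathcal A$, and let $\widehat{\mathfrak g}=\mathfrak g+\operatorname{span}_{\mathbb R}\{Z_s\}$. Then*
$$\{x,y\}_*=\tfrac ih[x,y],\qquad\langle x,y\rangle=2\pi h\,\tau(xy)$$
*satisfy (A). Hence (1), with $X^r\in\sum_{s=1,2}L^r_sZ_s+\mathfrak g$, has first class constraints and obeys (2).*

*(ii) As $h\to0$, with errors measured in operator norm,*
$$\{\operatorname{Op}u,\operatorname{Op}v\}_*=\operatorname{Op}\Big(\tfrac ih[u,v]+\tfrac12\big(\{u,v\}-\{v,u\}\big)\Big)+O(h).\tag{3}$$
*For single-valued symbols, also*
$$\operatorname{Op}u\operatorname{Op}v=\operatorname{Op}(uv)+O(h),\qquad2\pi h\,\tau(\operatorname{Op}u)=\int_\Sigma\operatorname{tr}u\;\omega+O(h).\tag{4}$$

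*(iii) Exactly, $N=M(\nu+1-g)$ and $\mathcal Z=MI$.*

In colour components, the two terms of (3) are the structure-constant term and the symmetric-tensor term of [1]. For $M=1$, (3) and (4) show that $H,\phi,Q,S$, evaluated on $\operatorname{Op}$ of smooth fields, equal those of the genus $g$ supermembrane up to $O(h)$.

*Proof of (i).* In an orthonormal frame put $\partial=(\nabla_1-i\nabla_2)/\sqrt2$ and $\bar\partial=(\nabla_1+i\nabla_2)/\sqrt2$. Write $\bar\partial_1$ for $\bar\partial$ acting on $E$-valued $(0,1)$-forms. On these forms $[\partial,\bar\partial]=1/h-K$, so
$$\square:=\bar\partial\bar\partial^*=\lambda+\bar\partial_1^*\bar\partial_1,\qquad\lambda=\frac1h-K>0 .\tag{5}$$
Positivity of $\lambda$ is the condition $\nu>2g-2$.

Thus $0$ is isolated in the spectrum of $\mathcal D=\bar\partial+\bar\partial^*$, and $\Pi$ is a contour integral of its resolvent. The commutators $[\widehat X^s,\mathcal D]$ are bounded multiplication operators, and so are the $\widehat X^s-\xi^s$. It follows that $\Pi\in\mathcal B$.

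We use Atiyah's $L^2$ index theorem in its form for projective actions [19]. It states that the $\tau$-dimension of $\ker\bar\partial$ minus that of $\ker\bar\partial^*$ is the integral over $\Sigma$ of the Riemann–Roch density. By (5) the second kernel vanishes, so
$$N=\frac M{2\pi}\Big(\frac1h-\frac K2\Big)\mathrm{Vol}=M(\nu+1-g).$$
In particular, $\tau$ is finite on $\mathcal A$.

Next,
$$\Pi\widehat X^s\Pi+(1-\Pi)\widehat X^s(1-\Pi)=\xi^s+c_s,\qquad c_s=\widehat X^s-\xi^s-[[\widehat X^s,\Pi],\Pi]\in\mathcal B .$$
So $Z_s$ is the restriction of the self-adjoint operator $\xi^s+c_s$ to the range of $\Pi$. Therefore $[Z_s,Z_t]$ and $[Z_s,x]$ lie in $\mathcal A$ for $x\in\mathcal A$.

Moreover $\tau([Z_s,x])=0$, because the diagonal block of $[\xi^s,x]$ vanishes and $\tau([c_s,x])=0$ by cyclicity. Applied to a product $xy$, this gives the antisymmetry required in (A). ∎

### 3.2 The membrane limit

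*Proof of (ii).* We have $1-\Pi=\bar\partial^*\square^{-1}\bar\partial$, and $\bar\partial(v\varphi)=(\bar\partial v)\varphi$ for holomorphic $\varphi$. Hence
$$T_uT_v=T_{uv}-\Pi(\partial u)\,\square^{-1}(\bar\partial v)\Pi .\tag{6}$$
By (5),
$$\square^{-1}=\lambda^{-1}-\lambda^{-1}\bar\partial_1^*(\lambda+\bar\partial_1\bar\partial_1^*)^{-1}\bar\partial_1 .$$
Inserting this in (6) gives
$$\big\|T_uT_v-T_{uv}+\lambda^{-1}T_{\partial u\,\bar\partial v}\big\|\le\lambda^{-2}\|\partial^2u\|_\infty\|\bar\partial^2v\|_\infty .\tag{7}$$
Only derivatives appear on the right, so (7) holds for winding symbols too. The first part of (4) follows.

Now $\lambda^{-1}=h+O(h^2)$ and $2\,\partial u\,\bar\partial v=\nabla_au\nabla_av+i\{u,v\}$. Up to $O(h^2)$, the commutator $[\operatorname{Op}u,\operatorname{Op}v]$ is therefore the Toeplitz operator of
$$[u,v]-\tfrac h4\big([\nabla^2u,v]+[u,\nabla^2v]+2[\nabla_au,\nabla_av]\big)-\tfrac{ih}2\big(\{u,v\}-\{v,u\}\big).$$
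The middle term is $-\frac h4\nabla^2[u,v]$. This proves (3).

For the trace, write $\tau(T_u)=\int_\Sigma\operatorname{tr}(u\rho)\,\omega$, where $\rho$ is the kernel of $\Pi$ on the diagonal. On a small geodesic disc of fixed radius about $\sigma$, the bundle $E$ is a sum of $M$ copies of one rotation-invariant line bundle. Its weight at distance $r$ is $\cosh(\sqrt K r/2)^{-4/(Kh)}$, or $e^{-r^2/2h}$ if $K=0$. The integral of this weight over the disc is $2\pi h(1+O(h))$.

The mean value inequality for holomorphic functions then gives $2\pi h\rho(\sigma)\le1+Ch$. On the other hand,
$$2\pi h\int_\Sigma\operatorname{tr}\rho\;\omega=2\pi hN=M\,\mathrm{Vol}+O(h).$$
Together these imply that $2\pi h\rho-1$ is $O(h)$ in $L^1$. This completes (4). ∎

### 3.3 The central charge

Consider first the reduced model. Let $\mathcal T$ be the smooth noncommutative torus formed by the rapidly decreasing operators on $\ell^2(\mathbb Z^2)$ that commute with the magnetic translations.

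The blocks of $\Pi$ are compact and decay rapidly. So there is a projection $\Pi'$, equal to the same finite-rank projection in every cell, with $\|(1-\Pi')\Pi\|<1$. The partial isometry $\Pi'\Pi(\Pi\Pi'\Pi)^{-1/2}$ lies in $\mathcal B$ and identifies
$$\mathcal A\cong e_0\operatorname{Mat}(\mathcal T)e_0,\qquad Z_s\cong e_0\xi^se_0+(\text{an element of }\mathcal A),\tag{8}$$
for a projection $e_0$ in a matrix algebra over $\mathcal T$.

Thus $(Z_1,Z_2)$ is a connection on a projective module, and all other connections are obtained by adding elements of $\mathfrak g$. The curvature of a connection is $f=i[Z_1,Z_2]$. We use two known facts [20].

**(K1)** For any projective module over $\mathcal T$, the number $q=2\pi\tau(f)$ is an integer independent of the connection. The dimension is $\tau(1)=p+q\theta$, with $p\in\mathbb Z$.

**(K2)** The pair $(p,q)$ is additive and determines the module up to isomorphism. Every pair with $p+q\theta>0$ occurs, and its module has a connection with $f$ proportional to $1$.

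For rational $\theta$ these facts reduce, by Morita equivalence, to the classification of bundles on a torus. The sign of $q\theta$ depends on orientation conventions, and we confirm it below.

*Proof of (iii).* The value of $N$ was found above. By (3) and (4), $q=\langle1,\{Z_1,Z_2\}_*\rangle=Mn+O(h)$.

The integer $q$ is also continuous in $h$. Indeed, $\mathcal D\varphi$ is continuous in $h$ for compactly supported smooth $\varphi$, and these sections form a common core. Since the gap (5) is locally uniform, $\Pi$ and $\square^{-1}$ are strongly continuous. Since $\|\Pi\chi_0\|_{HS}^2=N$ is continuous, $\Pi\chi_0$ is continuous in Hilbert–Schmidt norm. Formula (6) then gives the continuity of $q$.

Hence $q=Mn$ for all admissible $h$, and $\mathcal Z=q\det L=MI$. The identity $N=\mu+M(1-g)+Mn\theta$ holds on an interval of $\theta$. This confirms the sign in (K1) and gives
$$p=\mu+M(1-g),\qquad q=Mn .\tag{9}$$

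In the complete model, take the Fourier transform in the deck transformations with $\gamma^1=\gamma^2=0$. It expresses $\tau(f)$ as an average over reduced models in which $E_0$ is tensored with flat line bundles. Each of these has $q=Mn$, so again $\mathcal Z=MI$. ∎

## 4 String-like spikes and the stability threshold

In this section we work in the reduced model, which for $g=1$ is the whole theory. Write $\|x\|_k=\tau(|x|^k)^{1/k}$. The transverse size of a configuration is
$$\mathsf w^2=\sum_{m=3}^9\big\|X^m-\tau(X^m)/N\big\|_2^2 .$$
By a *spike* we mean a family of configurations with bounded energy and unbounded $\mathsf w$.

**Theorem 2.** *Let $(p,q)$ be given by (9), and assume $N>1$. The minimum of the potential is the BPS value $V_0=(MI)^2/(4\pi hN)$.*

*(a) If $\gcd(p,q)>1$, there are configurations with $V=V_0$ and arbitrarily large $\mathsf w$.*

*(b) If $\gcd(p,q)=1$, let $\bar p\in\{1,\dots,q\}$ be the inverse of $p$ modulo $q$, and put*
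$$\boxed{\;\Delta=\frac{V_0}{(\bar pN-1)\,\big((q-\bar p)N+1\big)}\;}\tag{10}$$
*For every $\varepsilon<\Delta$ there is a constant $C_\varepsilon$ such that*
$$V\le V_0+\varepsilon\quad\Longrightarrow\quad\mathsf w^2\le C_\varepsilon\,(V-V_0).\tag{11}$$
*At $V=V_0+\Delta$ there are configurations with arbitrarily large $\mathsf w$.*

The choice $\mu=1+M(g-1)$ gives $p=1$. So case (b) occurs for every $M$, $g$ and $n$.

The proof shows that a wide configuration of bounded energy must nearly split into two modules. Their charges are quantized, and this fixes the least energy that a splitting costs.

### 4.1 Covariant inequalities

From now on $(Z_1,Z_2)$ is an arbitrary connection, so that $X^r=L^r_sZ_s$. Put
$$\delta_s=i[Z_s,\cdot\,],\qquad\|\delta x\|_2^2=\sum_s\|\delta_sx\|_2^2,\qquad\mathcal L=-\delta_1^2-\delta_2^2 .$$
By (8), $\mathcal L$ is a restriction of the flat Laplacian of $\operatorname{Mat}(\mathcal T)$ plus first order terms with smooth coefficients. So it is self-adjoint with compact resolvent, its eigenvectors lie in $\mathcal A$, and $e^{-t\mathcal L}$ preserves $\mathcal A$.

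The next lemma is the main estimate. It involves no choice of gauge.

**Lemma 1.** *For $x\in\mathcal A$ and $R\ge R_0:=\max(1,100\|f\|_2)$,*
$$\|x\|_2\le100R\,\|x\|_1+30R^{-1}\|\delta x\|_2 .\tag{12}$$

*Proof.* Let $a$ be a bounded operator on the range of $\Pi$ commuting with the $U_\gamma$. Let $T\ge0$ be such that $\overline T=\sum_\gamma U_\gamma TU_\gamma^*$ is bounded. Summing over cells gives
$$\operatorname{Tr}(aTa^*)=\tau(a\overline Ta^*).$$
Take $T=u(Z_s)|v|^2(Z_t)u(Z_s)^*$, where $s\ne t$ and $u,v$ are scalar functions. Then
$$\overline T=\sum_{j}u(Z_s-j)\Big[\sum_{k}|v|^2(Z_t-k)\Big]u(Z_s-j)^* .$$
So $\overline T$ lies between the product of the infima and the product of the suprema of $\sum_j|u(y-j)|^2$ and $\sum_k|v(y-k)|^2$.

Apply this to powers of $G_s=(1+iZ_s/R)^{-1}$. For $R\ge1$, comparison with integrals gives
$$\sum_j\Big(1+\frac{(y-j)^2}{R^2}\Big)^{-1}\le\pi R+1\le5R,\qquad\sum_j\Big(1+\frac{(y-j)^2}{R^2}\Big)^{-2}\ge\frac{\pi R}2-1\ge\frac R2 .$$
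Hence, for $s\ne t$ and $k\ge1$,
$$\|aG_s^kG_t\|_{HS}\le5R\|a\|_2,\qquad\|G_sG_ta\|_{HS}\le5R\|a\|_2,\qquad\|aG_1^2G_2^2\|_{HS}\ge\tfrac R2\|a\|_2 .\tag{13}$$

Put $G=G_1G_2$. The resolvent identity gives
$$[x,G_s]=R^{-1}G_s(\delta_sx)G_s,\qquad[G_1,G_2]=iR^{-2}G_1G_2\,f\,G_2G_1 .$$
Therefore
$$xG_1^2G_2^2=GxG+[x,G]G+iR^{-2}(xG_1^2G_2)(fG_2G_1)G_2 .$$
We bound the three terms in Hilbert–Schmidt norm, using (13) and $\|G_s\|\le1$.

* Factor $x=x_1x_2$ with $\|x_1\|_2^2=\|x_2\|_2^2=\|x\|_1$. The first term is then at most $25R^2\|x\|_1$.
* Since $R[x,G]=G_1(\delta_1x)G+G(\delta_2x)G_2$, the second term is at most $5\sqrt2\,\|\delta x\|_2$.
* The third term is at most $25\|f\|_2\|x\|_2\le\frac R4\|x\|_2$.

The left side has norm at least $\frac R2\|x\|_2$ by (13). This gives (12). ∎

**Lemma 2.** *Suppose $\|f\|_2\le B$. There is a constant $C$, depending only on $B$, such that for self-adjoint $x\in\mathcal A$ and $0<t\le1$,*
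$$\|x\|_\infty\le C\big(t^{-1/2}\|x\|_2+t^{1/2}\|\mathcal Lx\|_2\big),\tag{14}$$
$$\|\delta_sx\|_4^2\le3\|x\|_\infty\|\delta_s^2x\|_2,\qquad\|\delta_s^2x\|_2\le C\big(\|\mathcal Lx\|_2+\|x\|_\infty\big).\tag{15}$$

*Proof.* For (14) we follow Nash's argument [21]. Each $e^{t\delta_s^2}$ is a Gaussian average of the trace-preserving automorphisms $e^{u\delta_s}$. By Trotter's formula, $e^{-t\mathcal L}$ therefore contracts $\|\cdot\|_1$.

Let $\|x\|_1=1$, $x_t=e^{-t\mathcal L}x$ and $y=\|x_t\|_2^2$, so that $y'=-2\|\delta x_t\|_2^2$. As long as $y\ge(200R_0)^2$, we may take $R=\sqrt y/200$ in (12). This gives $y'\le-cy^2$ with an absolute constant $c>0$. Hence $y\le\max\big((200R_0)^2,1/(ct)\big)$.

By duality, $\|e^{-t\mathcal L}x\|_\infty\le Ct^{-1/2}\|x\|_2$ for all $x$ and $t\le1$. Apply this bound to
$$x=e^{-t\mathcal L}x+\int_0^te^{-u\mathcal L}\mathcal Lx\,du$$
to obtain (14).

The first part of (15) follows from $\tau\big((\delta_sx)^4\big)=-\tau\big(x\,\delta_s((\delta_sx)^3)\big)$ and Hölder's inequality.

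For the second part, use $[\delta_1,\delta_2]=i[f,\cdot\,]$ and integrate by parts:
$$\tau(\delta_1^2x\;\delta_2^2x)=\tau(\delta_2\delta_1x\;\delta_1\delta_2x)-i\,\tau\big(\delta_1x\,[f,\delta_2x]\big).$$
The first term on the right is at least $-\frac14\|[f,x]\|_2^2\ge-B^2\|x\|_\infty^2$. The second has modulus at most $2B\|\delta_1x\|_4\|\delta_2x\|_4$. With $z^2=\sum_s\|\delta_s^2x\|_2^2$, the first part of (15) now gives
$$z^2\le\|\mathcal Lx\|_2^2+2B^2\|x\|_\infty^2+9B\|x\|_\infty z ,$$
which proves the claim. ∎

**Lemma 3.** *Consider a sequence of connections with $\|f_k\|_2\le B$. Suppose that the lowest eigenvalue $\lambda_k$ of $\mathcal L$ on traceless elements tends to zero. Then, along a subsequence, there are projections $e_k\in\mathcal A$ with*
$$\|\delta e_k\|_2\to0,\qquad\tau(e_k)\to N_1\in(0,N).$$
*Here $\delta$ and $\mathcal L$ refer to the $k$-th connection.*

*Proof.* Choose self-adjoint traceless eigenvectors $x_k$ with $\|x_k\|_2=1$, so that $\|\delta x_k\|_2^2=\lambda_k$. By Lemma 2, the norms $\|x_k\|_\infty$, $\|\delta_s^2x_k\|_2$ and $\|\delta_sx_k\|_4$ are bounded. By the Leibniz rule, every polynomial $w$ then satisfies
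$$\|\delta\,w(x_k)\|_2\to0,\qquad\sup_k\|\mathcal L\,w(x_k)\|_2<\infty .\tag{16}$$

Pass to a subsequence along which the spectral measures $w\mapsto\tau(w(x_k))$ converge to a measure $\eta$. It has compact support, mass $N$, first moment $0$ and second moment $1$.

Applying (12) to $w(x_k)$ and taking the limit gives $\|w\|_{L^2(\eta)}\le C\|w\|_{L^1(\eta)}$. By density this holds for characteristic functions too. So every set of positive measure has measure at least $C^{-2}$. Thus $\eta$ is supported on finitely many points $t_1,\dots,t_J$, and its moments force $J\ge2$.

Now take $w(y)=\prod_j(y-t_j)$, so that $\|w(x_k)\|_2\to0$. By (14) and (16),
$$\limsup_k\|w(x_k)\|_\infty\le C't^{1/2}\qquad\text{for every }t\in(0,1].$$
Hence $\|w(x_k)\|_\infty\to0$, and the spectrum of $x_k$ eventually lies in arbitrarily small neighbourhoods of the $t_j$.

Let $e_k=\frac1{2\pi i}\oint(z-x_k)^{-1}dz$, taken over a fixed small circle about $t_1$. Then $e_k\in\mathcal A$ and $\|\delta e_k\|_2\le C\|\delta x_k\|_2\to0$. Finally, $\tau(e_k)\to\eta(\{t_1\})\in(0,N)$. ∎

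### 4.2 The threshold

*Proof of Theorem 2.* We have $F^{12}=If/(nh)$ and $F^{rm}=h^{-1}L^r_s\delta_sX^m$. Since $L$ is invertible,
$$V\ge\epsilon_0\|2\pi f\|_2^2+c\sum_m\|\delta X^m\|_2^2,\qquad\epsilon_0=\frac{I^2}{4\pi hn^2},\quad c>0 .\tag{17}$$
The Cauchy–Schwarz inequality gives $\epsilon_0\|2\pi f\|_2^2\ge\epsilon_0q^2/N=V_0$. By (K2), the value $V_0$ is attained.

*Splittings.* Call $(p_1,q_1)\in\mathbb Z^2$ a splitting if $0<N_1:=p_1+q_1\theta<N$. Its cost is
$$\Delta(p_1,q_1)=\epsilon_0\Big(\frac{q_1^2}{N_1}+\frac{(q-q_1)^2}{N-N_1}-\frac{q^2}N\Big)=\frac{\epsilon_0\,(pq_1-qp_1)^2}{NN_1(N-N_1)} .\tag{18}$$
By (K2), the module is a direct sum with charges $(p_1,q_1)$ and $(p-p_1,q-q_1)$. Put a constant curvature connection on each summand. Let $e$ project onto the first summand, and set $X^3=te$ and $X^4=\dots=X^9=0$. Then $V=V_0+\Delta(p_1,q_1)$ for all $t$, while $\mathsf w\to\infty$ as $t\to\infty$.

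If $\gcd(p,q)>1$, the splitting $(p,q)/\gcd(p,q)$ has zero cost. This proves (a).

*The cheapest splitting.* Let $p$ and $q$ be coprime. Put $q_*=\bar p$ and $p_*=(p\bar p-1)/q$. Then $pq_*-qp_*=1$, and
$$N_*:=p_*+q_*\theta=\frac{\bar pN-1}{q}$$
lies in $(0,N)$ because $N>1$. Substitution in (18) shows that this splitting has the cost (10).

Any splitting equals $\kappa(p_*,q_*)$ modulo $(p,q)$, where $\kappa=pq_1-qp_1\ne0$. Let $\beta$ be the periodic extension of $y(1-y)$ from $[0,1]$. Concavity gives $\beta(\kappa y)\le|\kappa|\beta(y)$, so
$$N_1(N-N_1)=N^2\beta(\kappa N_*/N)\le|\kappa|\,N_*(N-N_*).$$
By (18), every splitting costs at least $|\kappa|\Delta\ge\Delta$. So $\Delta$ is the least cost, and it is attained. This proves the last assertion of (b).

*No spikes below $\Delta$.* Fix $\varepsilon<\Delta$. We claim that the lowest eigenvalue of $\mathcal L$ on traceless elements has a positive lower bound, uniformly over all connections with
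$$\epsilon_0\|2\pi f\|_2^2\le V_0+\varepsilon .$$
Together with (17), this claim gives (11).

If the claim fails, Lemma 3 supplies projections $e_k$. For any projection $e\in\mathcal A$, the compressed connection $eZ_se$ has curvature $efe-ie[\delta_1e,\delta_2e]e$. By (K1), its integer charge $q(e)$ satisfies
$$|q(e)-2\pi\tau(ef)|\le2\pi\|\delta e\|_2^2 .$$
So the pairs $(\tau(e_k),q(e_k))$ are bounded. They lie in the discrete lattice $\{(p_1+q_1\theta,\,q_1)\}\subset\mathbb R^2$, and hence are constant along a subsequence. Their value $(N_1,q_1)$ is a splitting, and $2\pi\tau(e_kf_k)\to q_1$.

The elements $e_k$ and $1-e_k$ are orthogonal, so Bessel's inequality gives
$$\liminf_k\,\epsilon_0\|2\pi f_k\|_2^2\ge\epsilon_0\Big(\frac{q_1^2}{N_1}+\frac{(q-q_1)^2}{N-N_1}\Big)\ge V_0+\Delta .$$
This contradicts $\varepsilon<\Delta$. ∎

## 5 Discussion and Conclusions

We have obtained a $U(M)$ supermembrane with central charges for every genus, defined at finite $h$, in which the constraints and the 32 supercharges close exactly. For $M=1$ it deforms the full algebra of area-preserving diffeomorphisms, including the harmonic generators, while preserving the Jacobi identity. Unlike the truncations of [6, 7], it has infinitely many degrees of freedom.

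Theorem 2 has three consequences.

1. The untwisted theory, $\mu=0$, has $M$ as a common factor of $p$ and $q$. For $M\ge2$ it therefore has flat directions at the BPS energy. This includes the case of [1], where the flat directions separate the parallel membranes.
2. A coprime twist binds the $M$ membranes. By conservation of energy, a bosonic solution with $H<V_0+\Delta$ has bounded transverse size for as long as it exists.
3. The barrier disappears as $h\to0$. For one toroidal membrane, (10) gives $\Delta=V_0/(\nu-1)$, which is of order $h$. For $q>1$ it is of order $h^2$. This agrees with the spikes of the undeformed membrane described in [5].

Our results are classical. We have not constructed the quantum theory, so Theorem 2 is not a statement about its spectrum, and it does not conflict with the spectral theorems for finite truncations [2, 6]. We have also not treated the nonlinearly realized Lorentz generators, the convergence of solutions as $h\to0$, or the threshold of the complete model for $g\ge2$. The threshold $\Delta$ is explicit, but the constant $C_\varepsilon$ is not.
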